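\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Acal}{\mathcal{A}}

\title{On powers of Pl\"ucker coordinates and Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge 0$ and $k\neq 1$. Lenz proved that the $k$th power of a real Pl\"ucker vector is, up to signs, a Pl\"ucker vector exactly when the underlying matroid is regular. His proof rests on Tutte's excluded minor theorem and on the unique representability of regular matroids. We give a one-page proof that uses only Gaussian elimination. Regularity is the case $k=0$ of the condition, and a single induction shows that the condition for one exponent implies it for all exponents. Lenz's two theorems on powers of arithmetic matroids follow in a few lines each.

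\medskip\noindent
\emph{Keywords:} Pl\"ucker coordinates, regular matroid, Schur complement, arithmetic matroid.

\noindent
\emph{MSC:} 05B35, 14M15, 15A15.
\end{abstract}

\section{Introduction}

\begin{Theorem}[Lenz {\cite[Theorem~1.1]{lenz}}]
\label{thm:main}
Let $\K$ be an ordered field and let $X\in\K^{d\times N}$ have rank $d$. Let $k\ge 0$, $k\neq 1$, be an integer or, if $\K=\R$, any real number. The matroid of $X$ is regular if and only if some matrix $X_k\in\K^{d\times N}$ satisfies
\begin{equation}
\label{eq:power}
  \abs{\Delta_I(X_k)}=\abs{\Delta_I(X)}^k
  \qquad\text{for all } I\in\tbinom{[N]}{d}.
\end{equation}
\end{Theorem}

Here $\Delta_I(X)$ is the determinant of the submatrix $X|_I$ with column set $I$. These maximal minors are the \emph{Pl\"ucker coordinates} of the row space of $X$. As in \cite{lenz}, we put $0^0=0$. A matrix is \emph{totally unimodular} if all its minors lie in $\{0,\pm1\}$. The matroid of $X$ is \emph{regular} if some totally unimodular $(d\times N)$-matrix has the same vanishing maximal minors as $X$.

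Lenz treats the two implications separately. If the matroid is not regular, Tutte's excluded minor theorem \cite{tutte} provides a $U_{2,4}$ minor, because the Fano matroid and its dual are not representable in characteristic $0$. Condition \eqref{eq:power} is transferred to this minor, where it contradicts the Grassmann--Pl\"ucker relation. If the matroid is regular, the uniqueness theorem of Brylawski--Lucas \cite{brylawski-lucas} gives a factorisation $X=TUD$ with $U$ totally unimodular and $D$ diagonal, and $X_k$ is assembled from the factors. Dey--G\"orlach--Kaihnsa \cite{dgk} went on to study coordinate-wise powers of general projective varieties, but we know of no other proof of Theorem~\ref{thm:main} in the literature.

Our proof uses no theorem of matroid theory. It starts from the remark that a totally unimodular representation satisfies \eqref{eq:power} with exponent $0$. So both implications ask for a change of exponent, from $k$ to $0$ or from $0$ to $k$. After row reduction, \eqref{eq:power} holds for the minors of all sizes, and in this form it survives a step of Gaussian elimination. One induction then shows that any new exponent $\ell$ is reached by applying $x\mapsto\sgn(x)\abs{x}^\ell$ to each entry.

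Both ingredients of the proof have antecedents. Lemma~\ref{lem:scalar} is a scalar form of Lenz's obstruction for $U_{2,4}$ \cite[Lemma~5.1]{lenz}, and we prove it afresh. Following determinants through pivots is a standard technique. It occurs in Gerards' proof of Tutte's theorem \cite{gerards}, and in the work of Semple--Whittle \cite{semple-whittle} and Pendavingh--van Zwam \cite[Section~2]{pvz} on homomorphisms of partial fields, which is the closest in method to our Lemma~\ref{lem:det}. The case $\ell=0$ is related to the classical fact that a binary matroid is regular if it is orientable or representable in characteristic other than $2$; see \cite{baker-lorscheid,bland-lasvergnas,brylawski}. Inserting such proofs into Lenz's argument still leaves three tasks: the reduction to a minor, a characterisation of regularity, and a uniqueness theorem. Our contribution is to run the induction on condition \eqref{eq:power} itself, which makes all three unnecessary.

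The second topic of \cite{lenz} is the representability of powers of arithmetic matroids. Our construction controls the minors of all sizes and preserves integrality for $\ell\in\Z_{\ge0}$, so it applies there as well.

\subsection*{Organisation of this article}
Section~\ref{sec:results} contains the statements and an example. The complete proof of Theorem~\ref{thm:main} is in Section~\ref{sec:proof}. Section~\ref{sec:supplement} treats arbitrary fields and arithmetic matroids and is not needed for that proof.

\section{Main results}
\label{sec:results}

\subsection{Powers of Pl\"ucker vectors}

Throughout, $\K$ is an ordered field, and we leave aside the trivial case of rank $0$. An \emph{exponent} is an integer or, if $\K=\R$, any real number. For an exponent $\ell$, the \emph{signed power} $\varphi_\ell:\K\to\K$ is given by
\[
  \varphi_\ell(0)=0,\qquad \varphi_\ell(x)=\sgn(x)\abs{x}^\ell\quad(x\neq0).
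\]
This map is odd and multiplicative, and it vanishes only at $0$. We apply it to matrices entry by entry. In particular, $\varphi_0(X)$ is the matrix of signs of $X$.

\begin{Theorem}[change of exponent]
\label{thm:change}
Let $X\in\K^{d\times N}$, and let $X|_J$ be the identity matrix for some $J\in\binom{[N]}{d}$. Suppose that \eqref{eq:power} holds for some exponent $k\ge0$, $k\neq1$, and some $X_k\in\K^{d\times N}$. Then
\begin{equation}
\label{eq:commute}
  \det\varphi_\ell(A)=\varphi_\ell(\det A)
\end{equation}
for every exponent $\ell$ and every square submatrix $A$ of $X$.
\end{Theorem}

\begin{Example}
The following matrix $X$ represents the graphic matroid of $K_4$:
\[
X=\begin{pmatrix}1&0&0&2&3&0\\0&1&0&4&0&5\\0&0&1&0&6&-5\end{pmatrix},
\qquad
\varphi_2(X)=\begin{pmatrix}1&0&0&4&9&0\\0&1&0&16&0&25\\0&0&1&0&36&-25\end{pmatrix}.
\]
The only minor of $X$ with two non-zero terms is $\Delta_{456}=-60+60$, and it becomes $-60^2+60^2$. Ordinary squares of the entries would destroy this cancellation. Row reduction is needed as well: \eqref{eq:commute} fails for $A=\bigl(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\bigr)$ and $\ell=2$.
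\end{Example}

The same induction gives Lenz's result for fields without an order.

\begin{Proposition}[arbitrary fields, {\cite[Theorem~2.2(i),(ii)]{lenz}}]
\label{prop:fields}
Let $\F$ be a field, let $k\in\Z$, and let $X\in\F^{d\times N}$ have rank $d$ and a regular matroid. Then some $X_k\in\F^{d\times N}$ satisfies $\Delta_I(X_k)=\pm\Delta_I(X)^k$ for all $I$, where $0^k=0$. For odd $k$, all signs can be taken to be $+$.
\end{Proposition}

\subsection{Powers of arithmetic matroids}

We need only the following notions from the theory of arithmetic matroids of D'Adderio--Moci \cite{dadderio-moci}. Let $(x_e)_{e\in E}$ be a finite list in a finitely generated abelian group $G$. For $S\subseteq E$, let $\langle S\rangle$ be the subgroup generated by the $x_e$ with $e\in S$. The list \emph{represents} the arithmetic matroid $\Acal=(E,\rk,m)$, where $\rk(S)$ is the rank of $\langle S\rangle$ and $m(S)$ is the order of the torsion subgroup of $G/\langle S\rangle$. We write $\Acal^k=(E,\rk,m^k)$.

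\begin{Corollary}[necessary condition, {\cite[Theorem~2.8]{lenz}}]
\label{cor:necessary}
Let $k\ge0$, $k\neq1$, be an integer. If $\Acal$ and $\Acal^k$ are both representable, then the matroid $(E,\rk)$ is regular.
\end{Corollary}

One calls $\Acal$ \emph{torsion-free} if $m(\emptyset)=1$, and a basis $J$ \emph{multiplicative} if $m(J)=\prod_{e\in J}m(\{e\})$. The \emph{contraction} $\Acal/Y$ assigns to $S\subseteq E\setminus Y$ the rank $\rk(S\cup Y)-\rk(Y)$ and the multiplicity $m(S\cup Y)$. The arithmetic matroids that Lenz calls \emph{regular and weakly multiplicative} are contractions of the following kind.

\begin{Corollary}[sufficient condition, {\cite[Theorem~2.10]{lenz}}]
\label{cor:sufficient}
Let $\Acal$ be representable and torsion-free, with a multiplicative basis and a regular underlying matroid. Then $(\Acal/Y)^k$ is representable for every $Y\subseteq E$ and every integer $k\ge0$.
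\end{Corollary}

\section{Proof of the main theorem}
\label{sec:proof}

In the two lemmas, $k$ and $\ell$ are exponents with $k\ge0$ and $k\neq1$, and $\varphi=\varphi_\ell$.

\begin{Lemma}
\label{lem:scalar}
Let $u,v,u',v'\in\K$ satisfy $\abs{u'}=\abs{u}^k$, $\abs{v'}=\abs{v}^k$ and $\abs{u'-v'}=\abs{u-v}^k$. Then $\varphi(u-v)=\varphi(u)-\varphi(v)$.
\end{Lemma}

\begin{proof}
As $\varphi$ is odd, the claim holds if one of $u$, $v$, $u-v$ is zero. Suppose that none is, and let $0<a\le b\le c$ be their absolute values. Those of $u'$, $v'$, $u'-v'$ are then $a^k\le b^k\le c^k$. Among the absolute values of two elements and their difference, the largest is the sum of the other two. Hence $s=a/c$ and $t=b/c$ lie strictly between $0$ and $1$, and
\[
  s+t=1=s^k+t^k .
\]
This is impossible: $s^k<s$ and $t^k<t$ if $k>1$, while $s^k>s$ and $t^k>t$ if $k<1$.
\end{proof}

Let $A[R,S]$ denote the minor of $A$ with row set $R$ and column set $S$. Two matrices of the same size form a \emph{$k$-pair} $(A,B)$ if $\abs{B[R,S]}=\abs{A[R,S]}^k$ for all minors, including the entries.

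\begin{Lemma}
\label{lem:det}
If $(A,B)$ is a $k$-pair of $(n\times n)$-matrices, then $\det\varphi(A)=\varphi(\det A)$.
\end{Lemma}

\begin{proof}
We use induction on $n$. The cases $n=1$ and $A=0$ are trivial. Permuting the rows or columns of $A$ and $B$ in the same way preserves the hypothesis and multiplies both sides of the claim by the same sign. So we may assume $a_{11}\neq0$, and then $b_{11}\neq0$ and $\varphi(a_{11})\neq0$.

For a matrix $C$ with $c_{11}\neq0$, clearing the first column with the first row leaves the Schur complement $\widehat C=(c_{ij}-c_{i1}c_{1j}/c_{11})_{i,j\ge2}$. These row operations preserve the minors that use the first row, so
\begin{equation}
\label{eq:schur}
  C[\{1\}\cup R,\{1\}\cup S]=c_{11}\,\widehat C[R,S].
\end{equation}
It follows that $(\widehat A,\widehat B)$ is a $k$-pair. For $i,j\ge2$, put
\[
  u=a_{ij},\qquad v=a_{i1}a_{1j}/a_{11},\qquad u'=b_{ij},\qquad v'=b_{i1}b_{1j}/b_{11}.
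\]
Then $u-v$ and $u'-v'$ are corresponding entries of $\widehat A$ and $\widehat B$, so Lemma~\ref{lem:scalar} applies and gives
\[
  \varphi(\widehat a_{ij})=\varphi(a_{ij})-\varphi(a_{i1})\varphi(a_{1j})/\varphi(a_{11}).
\]
Thus $\varphi(\widehat A)$ is the Schur complement of $\varphi(A)$. By \eqref{eq:schur} and the induction hypothesis,
\[
  \det\varphi(A)=\varphi(a_{11})\det\varphi(\widehat A)
  =\varphi(a_{11})\,\varphi(\det\widehat A)=\varphi(\det A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:change}]
Since $\abs{\Delta_J(X_k)}=1$, replacing $X_k$ by $(X_k|_J)^{-1}X_k$ preserves \eqref{eq:power}. So we may assume that $X_k|_J$ is the identity matrix too. In either matrix, the minor with rows $R$ and columns $S$ is, up to sign, the determinant of the columns in $S$ together with the unit columns $e_i$, $i\notin R$, from $J$. If a column index is repeated here, the minor vanishes in both matrices. Otherwise it is $\pm\Delta_I$, with the same $I$ for both. Hence $(X,X_k)$ is a $k$-pair, and Lemma~\ref{lem:det} applies to each pair of corresponding square submatrices.
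\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $X$ by $TX$ with $T\in\GL(d,\K)$ affects neither the matroid nor the existence of $X_k$, as one can multiply a row of $X_k$ by $\abs{\det T}^k$. So we may assume that some $X|_J$ is the identity matrix.

Suppose that $X_k$ exists. By Theorem~\ref{thm:change} with $\ell=0$, each minor of $\varphi_0(X)$ is the sign of the corresponding minor of $X$. Thus $\varphi_0(X)$ is totally unimodular and has the same matroid as $X$.

Conversely, a totally unimodular matrix with the same matroid as $X$ satisfies \eqref{eq:power} with exponent $0$. By Theorem~\ref{thm:change} with $(0,k)$ in place of $(k,\ell)$, we can take $X_k=\varphi_k(X)$.
\end{proof}

\section{Proofs of the supplementary results}
\label{sec:supplement}

\subsection{On arbitrary fields}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
Let $U\in\Z^{d\times N}$ be totally unimodular with the same matroid as $X$. As in Section~\ref{sec:proof}, we may assume that $X|_J$ and $U|_J$ are identity matrices. Then each minor of $U$ lies in $\{0,\pm1\}$ and vanishes exactly when the corresponding minor of $X$ does. This property of a pair of matrices passes to submatrices and, by \eqref{eq:schur}, to Schur complements.

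Put $\psi(0,0)=0$, and $\psi(x,\varepsilon)=x^k\varepsilon^{k+1}\in\F$ for $x\in\F^*$ and $\varepsilon=\pm1$. This map is multiplicative, and $\psi(-x,-\varepsilon)=-\psi(x,\varepsilon)$. Run the induction of Lemma~\ref{lem:det} for square pairs $(A,B)$ with the above property, using $\psi(A,B)=(\psi(a_{ij},b_{ij}))$ in place of $\varphi(A)$. The integers $u'$, $v'$, $u'-v'$ lie in $\{0,\pm1\}$ and cannot all be odd. So one of them vanishes, together with its counterpart among $u$, $v$, $u-v$. Therefore
\[
  \psi(u-v,u'-v')=\psi(u,u')-\psi(v,v'),
\]
which replaces Lemma~\ref{lem:scalar}. The induction yields $\det\psi(A,B)=\psi(\det A,\det B)$, so $X_k=\psi(X,U)$ has the required maximal minors.
\end{proof}

\subsection{On arithmetic matroids}

Given a representation in $G$, we may replace $G$ by the subgroup of elements that have a positive multiple in $\langle E\rangle$. This changes neither $\rk$ nor $m$. So we assume that $G$ has rank $d=\rk(E)$.

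\begin{proof}[Proof of Corollary~\ref{cor:necessary}]
Let $G_t$ be the torsion subgroup of $G$, and let $X$ be the image of the representation of $\Acal$ in $G/G_t\cong\Z^d$. If $I$ is a basis, then $\langle I\rangle$ is free and so meets $G_t$ trivially. Hence $m(I)=\abs{G/\langle I\rangle}=m(\emptyset)\abs{\Delta_I(X)}$. A representation of $\Acal^k$ likewise gives an integer matrix $X_k$ with $m(I)^k=m(\emptyset)^k\abs{\Delta_I(X_k)}$. For the other $d$-element sets $I$, both minors vanish. Thus \eqref{eq:power} holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sufficient}]
We have $(\Acal/Y)^k=\Acal^k/Y$, and contraction preserves representability, by passing to the quotient by $\langle Y\rangle$. So it suffices to represent $\Acal^k$.

Since $\Acal$ is torsion-free, it is represented by a matrix $X\in\Z^{d\times N}$, where $N=\abs{E}$. By the Smith normal form, $\rk(S)$ is the largest size of a non-zero minor of $X|_S$, and $m(S)$ is the greatest common divisor of the minors of that size. Let $J$ be a multiplicative basis. The vectors $x_e/m(\{e\})$, $e\in J$, are integral and have determinant $\pm1$. Taking them as the basis of $\Z^d$, we may assume that $D=X|_J$ is diagonal.

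By regularity, $D^{-1}X$ satisfies the hypothesis of Theorem~\ref{thm:change} over $\Q$ with exponent $0$. Scaling a row of $A$ by $c$ multiplies both sides of \eqref{eq:commute} by $\varphi_\ell(c)$. Hence \eqref{eq:commute} also holds for all square submatrices of $X$. The minors of the integer matrix $\varphi_k(X)$ are therefore, up to sign, the $k$th powers of those of $X$. Greatest common divisors commute with $k$th powers, so $\varphi_k(X)$ represents $\Acal^k$.
\end{proof}

\end{document}
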